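\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand*{\exampleend}{\hfill$\Diamond$}

\newcommand*{\law}[1]{\textup{\textsc{#1}}}
\newcommand*{\const}[1]{\mathsf{#1}}
\newcommand*{\map}{\const{map}}
\newcommand*{\set}{\const{set}}
\newcommand*{\rel}{\const{rel}}
\newcommand*{\bd}{\const{bd}}
\newcommand*{\fst}{\const{fst}}
\newcommand*{\snd}{\const{snd}}
\newcommand*{\id}{\const{id}}
\newcommand*{\Gr}{\const{Gr}}
\newcommand*{\dom}{\const{dom}}
\newcommand*{\UNIV}{\const{UNIV}}
\newcommand*{\unit}{\mathsf{1}}
\newcommand*{\emb}{\mathfrak{e}}
\newcommand*{\ret}{\mathfrak{d}}
\newcommand*{\new}{{\circledast}}
\newcommand*{\rc}{\mathbin{\bullet}}
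\newcommand*{\eqv}{{\sim}}
\newcommand*{\img}[2]{#1\langle #2\rangle}

\title{Quotients of Bounded Natural Functors via the Relator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded natural functors (BNFs) are the type constructors through which Isabelle/HOL's (co)datatypes may recurse.
F\"urer, Lochbihler, Schneider, and Traytel showed that a quotient of a BNF is again a BNF if the equivalence relation meets two conditions, one on intersections and one on relation composition.
Their proof first develops the quotient's setters, using Gumm's naturality criterion, and then derives the relator.
We give a much shorter proof that goes in the opposite direction.
The quotient's relator composes by assumption, and it inherits four elementary laws from the underlying type.
The BNF properties follow by chaining these laws.
The proof covers any number of type arguments, yields the same setters and relator, and uses no result beyond the BNF axioms.
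\end{abstract}

\section{Introduction}

A modular (co)datatype package sees a type constructor only through an interface.
In Isabelle/HOL, this interface is that of a bounded natural functor (BNF)~\cite{TPB12}.
It offers a \emph{mapper}, which applies functions to the atoms stored in a value, \emph{setters}, which collect these atoms, and a \emph{relator}, which compares two values atom by atom.
For lists, the relator of $R$ holds between two lists of equal length whose entries are $R$-related position by position.

Many useful types, such as finite sets and cyclic lists, arise as quotients of BNFs.
F\"urer, Lochbihler, Schneider, and Traytel~\cite{FLST20,FLST22} gave conditions on the equivalence relation under which the quotient supports the interface too.
Their preservation theorem~\cite[Theorem~3.19]{FLST22} underlies Isabelle's \texttt{lift\_bnf} command for quotient types.

The difficulty is that equivalent values may store different atoms.
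The original proof therefore reconstructs the quotient's setters from its mapper.
To this end, it describes how the quotient acts on sets, shows that this action preserves wide intersections and preimages, and appeals to a theorem of Gumm~\cite{Gum05} for naturality.
The relator is treated last.

In this article, we start with the relator.
Its composition law is an immediate consequence of the hypotheses, and once this law is available it does most of the remaining work.
We single out four laws that tie a relator to the mapper and the setters (Section~\ref{sec:laws}) and pass them from the underlying type to the quotient (Section~\ref{sec:relator}).
Naturality and the congruence rule are then obtained by composing two or three relations (Section~\ref{sec:bnf}).

\paragraph{Contributions}
The theorem and the operations it describes are due to F\"urer et al. What we add is the following:
\begin{enumerate}
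\item
We prove the full theorem from four short lemmas.
The action on sets, its two preservation properties, and Gumm's theorem are no longer needed.
Section~\ref{sec:related} compares the proofs and lists the steps that we retain.
\item
We confine the intersection condition to a single step, where it is applied to one type argument at a time.
Relation composition then combines the arguments, so that several arguments cost only one more line than a single one.
\end{enumerate}

\begin{exa}[{\cite[Example~3.1]{FLST22}}]\label{ex:sum}
Take the BNF $\alpha+\alpha$ and merge all values $\const{Inl}\;a$ into one class $q_0$, leaving the values $\const{Inr}\;a$ alone.
The quotient is a copy of $\unit+\alpha$.
So $q_0$ should have no atoms, and even the relator of the empty relation should relate $q_0$ to itself.
The representatives of $q_0$ show neither, as each of them stores an atom.
\exampleend
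\end{exa}

\section{Background}

As in higher-order logic, types are non-empty, and $\UNIV$ is the set of all elements of a type.
We write $\img{f}{A}$ for an image and $\img{f^{-1}}{B}$ for a preimage.
Relations are sets of pairs, with converse $R^\circ$, domain $\dom\;R=\{a\mid\exists b.\;(a,b)\in R\}$, and composition $R\rc S$ (first $R$, then $S$).
Graphs and diagonals are denoted by
\[
  \Gr\;f=\{(a,f\;a)\mid a\in\UNIV\}
  \qquad\qquad
  \Delta_A=\{(a,a)\mid a\in A\}.
\]

The type $\unit+\alpha$ consists of a new element $\new$ and a copy $\emb\;a$ of each $a$ of type $\alpha$.
Since $\alpha$ is non-empty, we can fix $\ret::\unit+\alpha\to\alpha$ with $\ret\circ\emb=\id$.
Sets, relations, and functions extend to $\unit+\alpha$ by
\begin{gather*}
  A^+=\{\new\}\cup\img{\emb}{A}
  \qquad\qquad
  R^+=\{(\new,\new)\}\cup\{(\emb\;a,\emb\;b)\mid(a,b)\in R\}\\
  f^+\;\new=\new
  \qquad\qquad
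  f^+\circ\emb=\emb\circ f.
\end{gather*}
Directly from these definitions, $(\_)^+$ commutes with $\rc$, $(\_)^\circ$, $\dom$, $\Gr$, and $\Delta$.
For example, $R^+\rc S^+=(R\rc S)^+$ and $(\Delta_A)^+=\Delta_{A^+}$.

\subsection{Bounded Natural Functors}\label{sec:background:bnf}

Let $F$ be a type constructor with $n\geq1$ arguments, written postfix.
We suppress vector notation: $\alpha$, $f$, $A$, and $R$ stand for $n$-tuples of types, functions, sets, and relations.
Operations and inclusions are read componentwise, and functions such as $\emb$ and $\fst$ are used in every component.
An index $i$ selects a component.

A BNF structure on $F$ consists of an infinite cardinal $\bd_F$ and three polymorphic operations.
The mapper turns $f::\alpha\to\beta$ into $\map_F\;f::\alpha\;F\to\beta\;F$, and we abbreviate $\map_F\;f\;x$ to $f\cdot x$ (associating to the right).
The setters assign to $x::\alpha\;F$ a tuple $\set_F\;x$ of sets, where $\set_{F,i}\;x$ contains elements of $\alpha_i$.
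The relator turns $R$ between $\alpha$ and $\beta$ into a relation $\rel_F\;R$ between $\alpha\;F$ and $\beta\;F$.
The axioms are:
\begin{center}
\begin{tabular}{@{}r@{\quad}l@{}}
\law{map\_id} & $\id\cdot x=x$\\[2pt]
\law{map\_comp} & $g\cdot f\cdot x=(g\circ f)\cdot x$\\[2pt]
\law{set\_map} & $\set_F\;(f\cdot x)=\img{f}{\set_F\;x}$\\[2pt]
\law{map\_cong} & $f\cdot x=g\cdot x$ if $f$ and $g$ agree on $\set_F\;x$\\[2pt]
\law{set\_bd} & $|\set_{F,i}\;x|\leq\bd_F$ for all $i$\\[2pt]
\law{in\_rel} & $(x,y)\in\rel_F\;R\iff\exists z.\;\set_F\;z\subseteq R\,\land\,\fst\cdot z=x\,\land\,\snd\cdot z=y$\\[2pt]
\law{rel\_comp} & $\rel_F\;R\rc\rel_F\;S\subseteq\rel_F\;(R\rc S)$
\end{tabular}
\end{center}
We call $z$ in \law{in\_rel} a \emph{witness} for $(x,y)$.

\subsection{Quotient types}

Let $\eqv$ be a polymorphic equivalence relation on $\alpha\;F$, i.e., one equivalence relation for each choice of $\alpha$.
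The values of the quotient type $\alpha\;Q=\alpha\;F/\eqv$ are the equivalence classes $[x]$.
We use $p,q,r$ for classes, so $x\in q$ says that $x$ represents $q$.

\section{Quotients via the Relator}\label{sec:main}

Fix a BNF $F$ and a quotient $\alpha\;Q=\alpha\;F/\eqv$.
Throughout, we assume the two conditions of F\"urer et al., at all types.
\begin{description}
\item[(W)] \emph{Wide intersections.}
Let $\mathcal A_1,\ldots,\mathcal A_n$ be non-empty families of sets with $\bigcap\mathcal A_i\neq\{\}$ for all $i$, and let $q$ be a class.
If for each $A\in\mathcal A_1\times\cdots\times\mathcal A_n$ some $x\in q$ satisfies $\set_F\;x\subseteq A$, then a single $x\in q$ does so for all these $A$.
\item[(S)] \emph{Subdistributivity.}
If $R_i\rc S_i\neq\{\}$ for all $i$, then
\[
  \rel_F\;R\rc\eqv\rc\rel_F\;S\;\subseteq\;\eqv\rc\rel_F\;(R\rc S)\rc\eqv.
\]
\end{description}
We state four laws for $F$ (Section~\ref{sec:laws}), define the operations of $Q$ (Section~\ref{sec:operations}), and show that they obey the same laws (Section~\ref{sec:relator}).
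The preservation theorem follows (Section~\ref{sec:bnf}).

\subsection{Four laws of the BNF relator}\label{sec:laws}

The laws below make sense for any type constructor $G$ with a mapper, setters, and a relator.
\begin{center}
\begin{tabular}{@{}r@{\quad}l@{}}
\law{graph} & $(x,f\cdot x)\in\rel_G\;(\Gr\;f)$ \ and \ $(f\cdot x,x)\in\rel_G\;(\Gr\;f)^\circ$\\[2pt]
\law{diag} & $\set_G\;x\subseteq A\implies(x,x)\in\rel_G\;\Delta_A$\\[2pt]
\law{dom} & $(x,y)\in\rel_G\;R\implies\set_G\;x\subseteq\dom\;R$\\[2pt]
\law{eq} & $(x,y)\in\rel_G\;\Delta_A\implies x=y$
\end{tabular}
\end{center}

\begin{lem}\label{lem:F}
The four laws hold for $F$.
\end{lem}
\begin{proof}
For \law{graph} and \law{diag}, witnesses are obtained by mapping $\lambda a.\;(a,f\;a)$, $\lambda a.\;(f\;a,a)$, and $\lambda a.\;(a,a)$ over $x$.
For the other two laws, let $z$ be a witness for $(x,y)$.
Then \law{dom} holds because $\set_F\;x=\img{\fst}{\set_F\;z}$, and \law{eq} follows by \law{map\_cong} because $\fst$ and $\snd$ agree on $\Delta_A$.
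\end{proof}

\subsection{The quotient's operations}\label{sec:operations}

\begin{lem}\label{lem:respect}
If $x\sim y$, then $f\cdot x\sim f\cdot y$.
\end{lem}
\begin{proof}
We have $(\Gr\;f)^\circ\rc\Gr\;f=\Delta_{\img{f}{\UNIV}}$, which is non-empty in every component. Hence
\begin{align*}
  (f\cdot x,f\cdot y)
  &\in\rel_F\;(\Gr\;f)^\circ\rc\eqv\rc\rel_F\;(\Gr\;f) &&\text{by \law{graph}}\\
  &\subseteq\eqv\rc\rel_F\;\Delta_{\img{f}{\UNIV}}\rc\eqv &&\text{by (S)}\\
  &\subseteq\eqv &&\text{by \law{eq} and transitivity.}\qedhere
\end{align*}
\end{proof}

So the mapper descends to classes, where it still satisfies \law{map\_id} and \law{map\_comp}.
We write it as $f\cdot q$, too.
The setters and the relator inspect the representatives of $\emb\cdot q$ rather than those of $q$, since these can store $\new$ wherever the atom does not matter:
\begin{align}
  f\cdot[x]&=[f\cdot x]\label{eq:map}\\
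  \set_{Q,i}\;q&=\textstyle\bigcap_{u\in\emb\cdot q}\,\{a\mid\emb\;a\in\set_{F,i}\;u\}\label{eq:set}\\
  \rel_Q\;R&=\{(p,q)\mid\exists u\in\emb\cdot p.\;\exists v\in\emb\cdot q.\;(u,v)\in\rel_F\;R^+\}.\label{eq:rel}
\end{align}
These are the formulas of~\cite[Theorems~3.6 and~3.16]{FLST22}, which we take as definitions.
Choosing $u=\emb\cdot x$ in~\eqref{eq:set} and using \law{set\_map} for $F$ gives
\begin{equation}\label{eq:smaller}
  \set_Q\;[x]\subseteq\set_F\;x.
\end{equation}

\begin{exa}[Example~\ref{ex:sum} continued]
The class $\emb\cdot q_0$ contains $\const{Inl}\;\new$.
This one representative shows both $\set_Q\;q_0=\{\}$ and $(q_0,q_0)\in\rel_Q\;\{\}$.
\exampleend
\end{exa}

\subsection{The quotient's relator}\label{sec:relator}

\begin{lem}\label{lem:comp}
$Q$ satisfies \law{rel\_comp}.
\end{lem}
\begin{proof}
Let $(p,q)\in\rel_Q\;R$ and $(q,r)\in\rel_Q\;S$.
Any two members of $\emb\cdot q$ are equivalent, so $\rel_F\;R^+\rc\eqv\rc\rel_F\;S^+$ relates a member of $\emb\cdot p$ to a member of $\emb\cdot r$.
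Every component of $R^+\rc S^+=(R\rc S)^+$ contains $(\new,\new)$.
By (S), $\rel_F\;(R\rc S)^+$ therefore relates a member of $\emb\cdot p$ to a member of $\emb\cdot r$.
\end{proof}

\begin{lem}\label{lem:Q}
The four laws hold for $Q$.
\end{lem}
\begin{proof}
Each law is reduced to the law of the same name for $F$.

\smallskip\noindent\law{graph}:
Pick $u\in\emb\cdot q$.
Then $f^+\cdot u$ belongs to $f^+\cdot\emb\cdot q=\emb\cdot f\cdot q$.
Moreover, $(u,f^+\cdot u)\in\rel_F\;(\Gr\;f)^+$, as $(\Gr\;f)^+=\Gr\;f^+$.
The converse graph is handled in the same way.

\smallskip\noindent\law{dom}:
If $(p,q)\in\rel_Q\;R$, then some $u\in\emb\cdot p$ has $\set_F\;u\subseteq\dom\;R^+=(\dom\;R)^+$.
So $\set_Q\;p\subseteq\dom\;R$ by~\eqref{eq:set}.

\smallskip\noindent\law{eq}:
If $(p,q)\in\rel_Q\;\Delta_A$, then the classes $\emb\cdot p$ and $\emb\cdot q$ share a member, as $(\Delta_A)^+=\Delta_{A^+}$.
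So they are equal, and mapping $\ret$ over them yields $p=q$.

\smallskip\noindent\law{diag}:
Let $\set_Q\;q\subseteq A$.
Fix $i$, and let $A^{(i)}$ be the tuple with $A_i$ in position $i$ and $\UNIV$ elsewhere.
Apply (W) to the class $\emb\cdot q$ and the families
\[
  \mathcal A_i=\{\{\new\}\cup\set_{F,i}\;u\mid u\in\emb\cdot q\}
  \qquad\qquad
  \mathcal A_j=\{\UNIV\}\quad\text{for }j\neq i.
\]
The premises hold by construction, and $\bigcap\mathcal A_i=(\set_{Q,i}\;q)^+\subseteq A_i^+$ by~\eqref{eq:set}.
We obtain $u\in\emb\cdot q$ with $\set_F\;u\subseteq(A^{(i)})^+$.
Thus $(u,u)\in\rel_F\;(\Delta_{A^{(i)}})^+$, and so $(q,q)\in\rel_Q\;\Delta_{A^{(i)}}$.
Since $\Delta_{A^{(1)}}\rc\cdots\rc\Delta_{A^{(n)}}=\Delta_A$, Lemma~\ref{lem:comp} combines these $n$ facts into $(q,q)\in\rel_Q\;\Delta_A$.
\end{proof}

\subsection{The BNF properties}\label{sec:bnf}

Conditions (W) and (S) are not used again. We now put the laws together.

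\begin{thm}[{\cite[Theorem~3.19]{FLST22}}]\label{thm:main}
Let $F$ be a BNF and $\eqv$ an equivalence relation on $\alpha\;F$ that satisfies \textup{(W)} and \textup{(S)}.
Then $\alpha\;Q=\alpha\;F/\eqv$ is a BNF with the mapper~\eqref{eq:map}, the setters~\eqref{eq:set}, the relator~\eqref{eq:rel}, and the bound $\bd_F$.
No other setters or relator make $Q$ a BNF with this mapper.
\end{thm}
\begin{proof}
We already have \law{map\_id}, \law{map\_comp}, and \law{rel\_comp}, and \law{set\_bd} follows from~\eqref{eq:smaller}.
If $\set_Q\;q\subseteq A$, then \law{graph} and \law{diag} link $f\cdot q$ to $q$, $q$ to itself, and $q$ to $g\cdot q$.
Hence, by \law{rel\_comp},
\begin{equation}\label{eq:span}
  (f\cdot q,g\cdot q)\in\rel_Q\;\bigl((\Gr\;f)^\circ\rc\Delta_A\rc\Gr\;g\bigr)=\rel_Q\;\{(f\;a,g\;a)\mid a\in A\}.
\end{equation}

\smallskip\noindent\law{map\_cong}:
If $f$ and $g$ agree on $A=\set_Q\;q$, then~\eqref{eq:span} reads $(f\cdot q,g\cdot q)\in\rel_Q\;\Delta_{\img{f}{A}}$.
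So $f\cdot q=g\cdot q$ by \law{eq}.

\smallskip\noindent\law{set\_map}:
Let $A=\set_Q\;q$ and $B=\set_Q\;(f\cdot q)$. We have
\begin{align*}
  (f\cdot q,f\cdot q)&\in\rel_Q\;\Delta_{\img{f}{A}} &&\text{by~\eqref{eq:span},}\\
  (q,f\cdot q)&\in\rel_Q\;(\Gr\;f\rc\Delta_B) &&\text{by \law{graph}, \law{diag}, and \law{rel\_comp}.}
\end{align*}
Applying \law{dom} to both lines gives $B\subseteq\img{f}{A}$ and $A\subseteq\img{f^{-1}}{B}$, i.e., $B=\img{f}{A}$.

\smallskip\noindent\law{in\_rel}:
The direction from right to left is~\eqref{eq:span} with $f=\fst$, $g=\snd$, and $A=R$.
Conversely, let $(p,q)\in\rel_Q\;R$, and let $w$ be the class of a witness for the pair $(u,v)$ in~\eqref{eq:rel}.
Then $\fst\cdot w=\emb\cdot p$ and $\snd\cdot w=\emb\cdot q$, and $\set_Q\;w\subseteq R^+$ by~\eqref{eq:smaller}.
By \law{set\_map} for $Q$, we have $\img{\fst}{\set_Q\;w}=\img{\emb}{\set_Q\;p}$, so $(\new,\new)$ occurs in no component of $\set_Q\;w$.
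Consequently, $z=(\ret\times\ret)\cdot w$ is a witness for $(p,q)$, where $\ret\times\ret$ applies $\ret$ to both entries of a pair:
\[
  \set_Q\;z=\img{(\ret\times\ret)}{\set_Q\;w}\subseteq R
  \qquad
  \fst\cdot z=\ret\cdot\emb\cdot p=p
  \qquad
  \snd\cdot z=\ret\cdot\emb\cdot q=q.
\]

\smallskip\noindent Uniqueness:
For any BNF structure on $Q$ with this mapper, we claim that $\set_Q\;q\subseteq A$ iff $f\cdot q=g\cdot q$ for all $f,g::\alpha\to\unit+\alpha$ that agree on $A$.
One direction is \law{map\_cong}.
For the other, let $g=\emb$, and let $f$ be $\emb$ on $A$ and $\new$ elsewhere.
Then $\img{f}{\set_Q\;q}=\img{\emb}{\set_Q\;q}$ avoids $\new$, so $\set_Q\;q\subseteq A$.
Thus the mapper determines the setters, and \law{in\_rel} then determines the relator.
\end{proof}

F\"urer et al.\ define the quotient's setters from the mapper by the criterion in the last paragraph, and the relator by \law{in\_rel}.
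Hence Theorem~\ref{thm:main} includes their assertion that the operations so defined are given by~\eqref{eq:set} and~\eqref{eq:rel}.

\section{Related work}\label{sec:related}

The closest work is the original proof, and we know of no other proof of the theorem.
We discuss it first and then turn to the sources of the relational viewpoint.

\subsection{The original proof}

The theorem was announced in~\cite{FLST20} and proved in detail in~\cite{FLST22}, where the proofs are described as having formal counterparts in the tactics of \texttt{lift\_bnf}.
That development introduces an auxiliary action on sets and expresses it through $\unit+\alpha$ (Lemma~3.5) to compute the setters (Theorem~3.6).
It shows that the action preserves wide intersections (Lemma~3.8) and, under a condition derived from (S), preimages (Lemmas~3.12 and~3.18).
Naturality (Lemma~3.13) then comes from Gumm's theorem~\cite{Gum05}, by which these two preservation properties characterize natural setters.
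The congruence rule (Lemma~3.14) and the relator (Theorem~3.16) take further calculations.
In our proof, naturality, congruence, and half of \law{in\_rel} share the single chain~\eqref{eq:span}, and the second inclusion of naturality is one more composition.

The command \texttt{lift\_bnf} asks for (W) only in the special case where all families but one are $\{\UNIV\}$.
A separate argument recovers the general case~\cite[Lemma~3.10]{FLST22}.
Our proof of \law{diag} uses only the special case, so it covers this version of the theorem without that argument.

We retain several ideas from~\cite{FLST22}.
The passage to $\unit+\alpha$, which disposes of the non-emptiness premises in (W) and (S), is theirs, and so are the arguments for Lemma~\ref{lem:respect} and for uniqueness.
The construction of $z$ from $w$ follows one half of their Theorem~3.16.
Composing a graph with a diagonal, as we do for \law{set\_map}, is a variant of the way they obtain preimage preservation from (S), an implication that is known for set functors~\cite{GS05}.

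\subsection{Relators and membership}

Lifting a relation by means of its two projections, as in \law{in\_rel}, goes back to Barr~\cite{Bar70}.
Together with monotonicity, the laws \law{graph}, \law{eq}, and \law{rel\_comp} are those of an identity-preserving lax extension~\cite{MV15}.
The laws \law{diag} and \law{dom} imply that $\set_G\;x\subseteq A$ iff $(x,x)\in\rel_G\;\Delta_A$.
This view of membership as derived from a relator is due to Hoogendijk and de Moor~\cite{HM00}.
Relators also take the leading role in Lochbihler and Schneider's generalization of BNFs~\cite{LS18}.
The four laws are thus familiar.
Our observation is that they can be verified for the quotient before its setters are known to be natural, and that naturality then follows from them.

Goncharov et al.~\cite{GHN26} recently showed that Barr's lifting is the only possible functorial extension of an accessible set functor to relations.
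This explains why \law{in\_rel} is to be expected.
We do not use their result, which presupposes both inclusions of the composition law.

\section{Conclusion}

We have reproved the preservation theorem for quotients of BNFs by establishing the relator's laws first and reading off the remaining properties from them.
Condition (S) is applied twice and condition (W) once.
The proof has not been machine-checked.
A natural next step is to formalize it and to see how far it shortens the tactics behind \texttt{lift\_bnf}.
It would also be interesting to know whether the same order of reasoning handles partial quotients directly, which~\cite{FLST22} leaves open.

\end{document}
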